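# On the field of invariants of several matrices

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $n$ and $d$ be integers $\ge 2$, and let $k$ be an algebraically closed field of any characteristic. The group $GL_n$ acts by simultaneous conjugation on the space $V=M_n(k)^d$ of tuples $X=(X_0,\dots,X_{d-1})$. A word $w=i_1\cdots i_L$ in the letters $0,\dots,d-1$, of length $|w|=L$, defines a product $X_w=X_{i_1}\cdots X_{i_L}$ and an invariant $t_w=\operatorname{tr}X_w$. We denote by $K=k(V)^{GL_n}$ the field of rational invariants. It is the centre of the division algebra of generic matrices [11], and its transcendence degree is
$$\delta=(d-1)n^2+1 .$$
We write $K_{[a,b]}$ for the subfield generated over $k$ by the $t_w$ with $a\le|w|\le b$.

In characteristic 0, the $t_w$ generate the ring of invariants, and words of length $\le n^2$ suffice (Procesi [12], Razmyslov [13]). The case of one matrix shows that length $n$ is needed. Much shorter words generate the field. Let $\mu(n,d)$ be the least $L$ such that $K_{[1,L]}=K$. In characteristic 0, it is the least degree in which polynomial invariants separate general orbits. This quantity is studied for other group actions in [2] and [3].

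Since $t_w$ depends on $w$ only up to rotation, $\mu(n,d)$ is at least
$$\lambda(n,d)=\min\{L:\ \text{there are at least }\delta\text{ cyclic words of lengths }1,\dots,L\}.$$
The same threshold appears in matrix models, as the overcrowding scale of de Mello Koch, Rudra and Mahu [5]. In the other direction, Klep and Špenko [9] proved that the words of length $2\lceil\log_d n\rceil$ in a general tuple span $M_n(k)$. A standard argument, recalled in §7.2, then gives
$$\mu(n,d)\le 4\lceil\log_d n\rceil+1 .$$
This is the best earlier bound known to us, and it is asymptotically twice $\lambda(n,d)$. We show that the count of cyclic words gives the right answer, up to an absolute additive constant.

**Theorem 1.1.** — *For every $L\ge\lambda(n,d)+25$ we have $K_{[L-3,L]}=K$. In particular*
$$\lambda(n,d)\le\mu(n,d)\le\lambda(n,d)+25 .$$

For $n\ge d$ this gives (Lemma 7.1)
$$\mu(n,d)=2\log_d n+\log_d\log_d n+O(1),$$
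with an error bounded independently of $n$, $d$ and $k$. We have not tried to optimize the constant 25.

**Corollary 1.2.** — *There is a nonempty Zariski open set $U\subset V$ with the following property. If $X\in U$ and $X'\in V$ have the same traces on all words of length $\le\lambda(n,d)+25$, then $X$ and $X'$ are conjugate.*

By Specht's theorem [15], a complex matrix $A$ is determined up to unitary similarity by the traces of the words in $A$ and $A^*$. We obtain the length needed for almost every matrix.

**Corollary 1.3.** — *Outside a proper real algebraic subset of $M_n(\mathbb C)$, a matrix $A$ is determined up to unitary similarity, among all $n\times n$ matrices, by the traces of the words in $A,A^*$ of length $\le\lambda(n,2)+25$. For almost every $A$, the words of length $<\lambda(n,2)$ do not suffice.*

The proof has two parts. The first reduces the theorem to showing that the trace map is unramified, modulo conjugation, at a single point. We use the two vector fields that move $X_0$ in the directions $X_0^2$ and $X_0^3$. They lengthen words by at most two letters. If $K$ is separable and algebraic over $K_{[L-1,L]}$, they therefore preserve $K_{[L-1,L+2]}$. Their brackets allow us to differentiate separately with respect to each eigenvalue of $X_0$, and this produces all the invariants.

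The second part constructs the point. The factor 2 is lost in the earlier bound because the pairing $(u,v)\mapsto t_{uv}$ has rank $n^2$, which requires about $2\log_d n$ letters on each side. We choose a very degenerate tuple, in which a power $X_0^s$ is an idempotent $e$ of rank one. The pairing $\operatorname{tr}(eX_uX_v)$ has rank $n$, and about $\log_d n$ letters on each side are enough, provided $s$ is about $\log_d\log_d n$.

The main difficulty is that a first-order deformation need not preserve the rank of $X_0^s$. Using $X_0^{2s}$ would avoid this, but would double the second term of the estimate. We build the tuple from a graph in which the unwanted terms correspond to paths that are too long to exist.

Several ingredients are classical. The description of $K$ obtained by diagonalizing one matrix is due to Procesi [11] and Formanek [7]. Labelled graphs, different from ours, are also the tool of [9]. Locating the start of a word by a marker of logarithmic length is the principle of Gilbert's synchronized codes [8]. The recovery of a tuple from a Hankel matrix goes back to Schützenberger [14] and Fliess [6].

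The traces of the words of one length $L$ are the coordinates of a uniform matrix product state on a ring of $L$ sites. For $L\ge4\lceil\log_d n\rceil+1$, this state determines a general tuple up to conjugation and an $L$-th root of unity (combine [10] and [9]; see [4]). Theorem 1.1 shows that four consecutive ring lengths suffice from $\lambda(n,d)+O(1)$ on. We do not know whether a single length suffices in this range, nor the exact value of $\mu(n,d)$.

The article is organized as follows. Section 2 recalls the structure of $K$, and Section 3 proves the criterion for generating it. Sections 4 and 5 construct the special tuple, and Section 6 computes the differential of the traces at that point. The theorem and its corollaries are deduced in Section 7.

## 2. The field $K$

Let $\Sigma\subset V$ be the subspace on which $X_0=\operatorname{diag}(y_1,\dots,y_n)$ is diagonal. Let $\widetilde K\subset k(\Sigma)$ be the field of invariants of the diagonal torus. It is generated by the invariant Laurent monomials in the coordinates, and its transcendence degree is $n+(d-1)n^2-(n-1)=\delta$. The symmetric group $\mathfrak S_n$ acts faithfully on it.

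Since $GL_n\cdot\Sigma$ is dense, every nonempty invariant open subset of $V$ meets $\Sigma$. Restriction to $\Sigma$ therefore defines an embedding
$$K\subset\widetilde K^{\mathfrak S_n}.\tag{2.1}$$
We write $x=X_1$, and we let $z$ stand for any of $X_1,\dots,X_{d-1}$.

**Lemma 2.1.** — *The field $\widetilde K$ is generated by the $y_\alpha$ and the monomials*
$$z_{\alpha\alpha},\qquad x_{\alpha\beta}z_{\beta\alpha},\qquad x_{\alpha\beta}x_{\beta\gamma}x_{\gamma\alpha}\qquad(\alpha,\beta,\gamma\ \text{distinct}).$$

*Proof.* Work modulo the multiplicative group generated by these elements. For $\alpha\ne\beta$ we have $z_{\beta\alpha}\equiv x_{\alpha\beta}^{-1}\equiv x_{\beta\alpha}$. If moreover $\alpha,\beta\ne1$, then $x_{\alpha\beta}\equiv x_{1\beta}/x_{1\alpha}$. So every Laurent monomial is congruent to a monomial in $x_{12},\dots,x_{1n}$. Such a monomial is invariant only if it equals 1. ∎

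For $j\ge2$, let $D_j$ be the derivation of $k(V)$ given by the vector field $X\mapsto(X_0^j,0,\dots,0)$. It commutes with conjugation, so it preserves $K$. By Leibniz's rule, $D_jt_w$ is a sum of traces of words of length $|w|+j-1$. The vector field is tangent to $\Sigma$, where we have
$$D_j=\sum_\alpha y_\alpha^j\frac{\partial}{\partial y_\alpha},\qquad[D_i,D_j]=(j-i)D_{i+j-1}.\tag{2.2}$$

## 3. Subfields stable under $D_2$ and $D_3$

**Proposition 3.1.** — *Let $F$ be a subfield of $K$ that is stable under $D_2$ and $D_3$ and contains $K_{[L,L+1]}$ for some $L\ge11$. Then $F=K$.*

*Proof.* We use repeatedly that, of two consecutive integers, at least one is nonzero in $k$. Put $\widetilde F=F(y_1,\dots,y_n)\subset\widetilde K$.

**Lemma 3.2.** — (i) *We have $[\widetilde F:F]\le n!$.*

(ii) *The field $\widetilde F$ is stable under each $E_\alpha=y_\alpha\,\partial/\partial y_\alpha$.*

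*Proof.* The power sums $p_j=\operatorname{tr}X_0^j$ satisfy $D_2p_{j-1}=(j-1)p_j$ and $D_3p_{j-2}=(j-2)p_j$. By induction, $p_j\in F$ for all $j\ge L$. The coefficients of the characteristic polynomial of $X_0$ give a linear recurrence for the $p_j$. They thus solve a linear system over $F$ with matrix $(p_{L+a+b})_{0\le a,b<n}$. The determinant of this matrix is
$$\prod_\alpha y_\alpha^L\prod_{\alpha<\beta}(y_\alpha-y_\beta)^2\ne0.$$
Hence these coefficients lie in $F$, which proves (i).

If $F$ is stable under $D_j$, then by (2.2) it is stable under $(j-2)D_{j+1}$ and $(j-3)D_{j+2}$. So $F$, and with it $\widetilde F$, is stable under infinitely many $D_j$. Choose $n$ of them, with distinct indices $j_1,\dots,j_n$. The determinant of $(y_\alpha^{j_\beta})$ is a signed sum of distinct monomials, so it is nonzero. Each $E_\alpha$ is therefore a combination of the $D_{j_\beta}$ with coefficients in $k(y_1,\dots,y_n)\subset\widetilde F$. This proves (ii). ∎

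*End of the proof of Proposition 3.1.* We show that $\widetilde F$ contains the three kinds of monomials in Lemma 2.1. In each case we choose the exponent $c$ to be nonzero in $k$ and such that the word has length $L$ or $L+1$.

First, $E_\alpha\operatorname{tr}(X_0^cz)=c\,y_\alpha^cz_{\alpha\alpha}$, so $z_{\alpha\alpha}\in\widetilde F$.

Next, for $\alpha\neq\beta$,
$$E_\alpha E_\beta\operatorname{tr}(X_0xX_0^cz)=c\,\bigl(y_\alpha y_\beta^c\,x_{\alpha\beta}z_{\beta\alpha}+y_\alpha^cy_\beta\,x_{\beta\alpha}z_{\alpha\beta}\bigr).$$
Using $\operatorname{tr}(X_0^cxX_0z)$ instead exchanges the two coefficients. Since $c>1$, the resulting $2\times2$ system is invertible. Thus $x_{\alpha\beta}z_{\beta\alpha}\in\widetilde F$.

Finally, choose $b\in\{2,3\}$ nonzero in $k$. For distinct $\alpha,\beta,\gamma$,
$$E_\alpha E_\beta E_\gamma\operatorname{tr}(X_0xX_0^bxX_0^cx)=bc\,\bigl(S\,x_{\alpha\beta}x_{\beta\gamma}x_{\gamma\alpha}+S'\,x_{\alpha\gamma}x_{\gamma\beta}x_{\beta\alpha}\bigr).$$
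Here $S=y_\alpha y_\beta^by_\gamma^c+y_\beta y_\gamma^by_\alpha^c+y_\gamma y_\alpha^by_\beta^c$, and $S'$ is obtained from $S$ by exchanging $b$ and $c$. Exchanging $b$ and $c$ in the word exchanges $S$ and $S'$. Since $c\ge L-7>b$, the six monomials of $S$ and $S'$ are distinct, so $S^2-S'^2\ne0$. Thus $x_{\alpha\beta}x_{\beta\gamma}x_{\gamma\alpha}\in\widetilde F$.

We have shown that $\widetilde F=\widetilde K$, so $[\widetilde K:F]\le n!$. Since $F\subset K\subset\widetilde K^{\mathfrak S_n}$ and $[\widetilde K:\widetilde K^{\mathfrak S_n}]=n!$, these three fields coincide. ∎

**Corollary 3.3.** — *Let $L\ge11$. Suppose that at some point $X\in V$ the common kernel of the differentials $dt_w$, for $|w|\in\{L-1,L\}$, consists of the tuples $([A,X_i])_i$ with $A\in M_n(k)$. Then $K_{[L-1,L+2]}=K$.*

*Proof.* The kernel has dimension $\le n^2-1$, so $\delta$ of these differentials are independent at $X$. They are then independent in $\Omega_{k(V)/k}$, hence in $\Omega_{K/k}$. The field $K$ is finitely generated over the perfect field $k$, so $\dim_K\Omega_{K/k}=\operatorname{trdeg}K$, which is $\le\delta$ by (2.1). Put $F_0=K_{[L-1,L]}$. We get $\Omega_{K/F_0}=0$, so $K/F_0$ is finite and separable.

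Put $F=K_{[L-1,L+2]}$, and let $D$ be $D_2$ or $D_3$. Then $D(F_0)\subset F$. Let $f\in F$ have minimal polynomial $P$ over $F_0$, and let $P^D$ be obtained by applying $D$ to the coefficients of $P$. Then
$$Df=-P^D(f)/P'(f)\in F.$$
So $F$ is stable under $D_2$ and $D_3$, and Proposition 3.1 applies. ∎

## 4. The tree $T$

In Sections 4 to 6 we assume $n>d^{10}$. We put
$$\ell=\lceil\log_d2n\rceil,\qquad r=\max(2,\lceil\log_d4\ell\rceil),\qquad m=\ell+5,$$
and we choose $s\in\{r,r+1\}$ so that $n=2\tau+s+1$ with $\tau$ an integer.

We have $\ell\ge11$. If $\ell\le16$, then $r\le6$. If $2^{j-1}<\ell\le2^j$ with $j\ge5$, then $r\le j+2$. In both cases $2r-1\le\ell$, and hence
$$2s+2\le m.\tag{4.1}$$
Also $n>2^{\ell-2}\ge s+3$, so $\tau\ge1$.

Call a word a *head* if it is empty or ends with a nonzero letter. Every word is uniquely of the form $u0^a$, with $u$ a head and $a\ge0$. Let $T_\infty$ be the set of words that do not begin with the letter $d-1$ and all of whose prefixes $u0^a$, including the word itself, satisfy
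$$|u|\le\ell,\qquad a<r,\qquad|u|+2a\le\ell+2.\tag{4.2}$$
This set is closed under taking prefixes, and its words have length $\le\ell+1$. If it contains a head $u$, it also contains $u0$. The last condition in (4.2) forces a word ending in many zeros to be short.

**Lemma 4.1.** — *The set $T_\infty$ has at least $n/2$ elements.*

*Proof.* Choose uniformly at random a word of length $\ell$ whose first letter is not $d-1$ and whose last letter is not 0. There are $(d-1)^2d^{\ell-2}\ge d^\ell/4$ such words. The probability that $a$ given positions all carry the letter 0 is at most $d^{-a}$, or at most $2d^{-a}$ if they include the first position.

The word therefore contains $0^r$ with probability at most $\ell d^{-r}\le1/4$.

Suppose that a prefix $u0^a$, with $|u|=\ell-j$, violates the last condition of (4.2). Then $\lfloor j/2\rfloor+2\le a\le j-1$, which forces $j\ge5$. Counting the term $j=\ell$ twice, we bound the probability of such a violation by
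$$\frac1{16}+\sum_{j\ge5}2^{-\lfloor j/2\rfloor-2}=\frac14 .$$

So $T_\infty$ contains at least $d^\ell/8$ heads $u$ of length $\ell$. Together with the words $u0$, they give at least $d^\ell/4\ge n/2$ elements. ∎

Order $T_\infty$ lexicographically, with 0 as the smallest letter and each word preceding its extensions. Let $T$ consist of the first $\tau$ words. It is closed under taking prefixes. Let $h\le\ell+1$ be the greatest length of a word of $T$.

The set $T$ is partitioned into *chains* $u,u0,\dots,u0^a$, one for each head $u\in T$. We cut a chain with $c$ elements into $\lceil c/2\rceil$ *pieces*, each consisting of one word or two consecutive words. A *slot* is a pair $(u,i)$ with $u\in T$, $i\ne0$ and $ui\notin T$. For example, $(\varnothing,d-1)$ is a slot, where $\varnothing$ is the empty word.

**Lemma 4.2.** — *One can assign distinct slots to the pieces so that the piece containing $\varnothing$ receives $(\varnothing,d-1)$.*

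*Proof.* Let $b$ be the number of heads in $T$. There are $(d-1)\tau-(b-1)\ge\tau-b+1$ slots. In $T_\infty$, each head $u$ is immediately followed by $u0$. Hence at most one chain of $T$ has a single element. Since $\lceil c/2\rceil\le c-1$ for $c\ge2$, there are at most $\tau-b+1$ pieces. ∎

## 5. Construction of a special tuple

### 5.1. The graph

Consider the directed graph whose $n$ vertices are
$$g_0,\dots,g_s\quad\text{and}\quad u^+,\ u^-\quad(u\in T).$$
We call $\{g_0,\dots,g_s\}$ the *gate*, and we denote by $W$ the set of the other vertices. Each edge carries a letter and a weight in $k$. The following edges have weight 1:
$$g_j\xrightarrow{0}g_{j-1}\ \ (1\le j\le s),\qquad g_0\xrightarrow{0}g_0,\qquad g_0\xrightarrow{1}\varnothing^+,\qquad\varnothing^-\xrightarrow{1}g_s,$$
$$u^+\xrightarrow{i}(ui)^+,\qquad(ui)^-\xrightarrow{i}u^-\qquad(ui\in T).$$
There are also *cross edges* $u^+\xrightarrow{i}v^-$, for all $u,v\in T$ and all $i\ne0$. Their weights will be chosen below. A path leaving the gate thus climbs the first copy of $T$, crosses once, and descends the second copy before it can return.

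We identify the vertices $\sigma$ with the standard basis of row vectors, and we write $\sigma^*$ for the corresponding columns. Let $X_i$ be the weighted adjacency matrix of the edges labelled $i$. The $(\sigma,\sigma')$ entry of $X_w$ is the sum of the weights of the paths from $\sigma$ to $\sigma'$ labelled $w$.

Put
$$\eta=g_0^*+\dots+g_s^*,\qquad e=\eta\,g_0,\qquad N=X_0-e,\qquad H(w)=g_0X_w\eta .$$
We have $g_0X_0=g_0$, $X_0\eta=\eta$ and $g_0\eta=1$. So $e$ is an idempotent of rank one, and $eN=Ne=0$. The matrices $X_0$ and $N$ are block diagonal for the partition into the gate and $W$, and they agree on $W$. Since the words of $T$ do not contain $0^s$, we get
$$X_0^s=e,\qquad N^s=0.\tag{5.1}$$

### 5.2. Long words

A nonempty word is *clean* if it begins and ends with a nonzero letter and does not contain $0^s$.

**Lemma 5.1.** — *Let $v$ be a clean word.*

(i) *If $H(v)\ne0$, then $3\le|v|\le2h+3$.*

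(ii) *If $a,b\ge0$ and $a+|v|+b\ge2h+s+2$, then*
$$N^aX_vN^b=H(v)\,N^ag_0^*g_sN^b.$$

*Proof.* Consider a path labelled $v$. Its first and last edges do not lie inside the gate. If it had an intermediate vertex in the gate, it would enter at $g_s$ and leave at $g_0$, reading at least $s$ consecutive zeros. So all its intermediate vertices lie in $W$. Its origin $\sigma$ is in $W\cup\{g_0\}$, and its end $\sigma'$ is in $W\cup\{g_s\}$.

A path contained in $W$ has length $\le2h+1$. The paths labelled $v$ from $g_0$ to $g_s$ have total weight $H(v)$, and this gives (i).

For (ii), we must show that every other path satisfies $N^a\sigma^*\sigma'N^b=0$. Suppose that this product is nonzero. If $\sigma=g_0$, then $a\le s-1$ by (5.1). If $\sigma\in W$, then the path extends backwards by $a$ edges inside $W$. The same alternative holds at $\sigma'$, with $b$ in place of $a$. At most one of the two ends is in the gate. Hence $a+|v|+b\le(s-1)+(2h+2)$, contrary to the hypothesis. ∎

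### 5.3. Choice of the weights

Let $\zeta(p)$ be the number of zeros at the end of a word $p$, and let $\bar p$ be the reversed word. We say that $p$ is *admissible* if it does not contain $0^s$ and $|p|+\zeta(p)\le m$.

**Proposition 5.2.** — *For general weights of the cross edges, the following conditions hold.*

(i) *The rows $g_0X_p$, with $p$ admissible, span $k^n$.*

(ii) *The columns $X_{\bar p}\,\eta$, with $p$ admissible, span $k^n$.*

(iii) *For each $j$ with $3\le j\le2h+3$, there is a clean word $v$ of length $j$ with $H(v)\ne0$.*

*Proof.* Each condition is open in the affine space of weights, which is irreducible. It is enough to satisfy them separately.

For (i), use the assignment of Lemma 4.2. If a piece with longest word $v$ receives the slot $(u,i)$, give weight 1 to the edge $u^+\xrightarrow{i}v^-$. Give weight 0 to all other cross edges and discard them. Each vertex now has at most one outgoing edge with a given label. So $g_0X_p$ is the end of the path labelled $p$ from $g_0$, whenever that path exists. We check that every vertex is reached by an admissible word.

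- The vertex $g_0$ is reached by the empty word.
- The vertex $u^+$ is reached by $p=1u$, and $|p|+\zeta(p)\le\ell+3$ by (4.2).
- The vertices $v^-$ of the piece assigned to $(u,i)$ are reached by $1ui$ and, if there are two of them, by $1ui0$. Since $|u|\le\ell+1$, we have $|p|+\zeta(p)\le\ell+5$.
- In particular, $\varnothing^-$ is reached by a word $p_0$ of length $\le3$. For $0\le j<s$, the vertex $g_{s-j}$ is then reached by $p=p_010^j$, and $|p|+\zeta(p)\le2s+2\le m$ by (4.1).

None of these words contains $0^s$. This proves (i).

For (ii), give weight 1 instead to the edges $v^+\xrightarrow{i}u^-$, for the same pieces and slots, and weight 0 to the other cross edges. Follow the edges backwards, starting from $X_1\eta=(\varnothing^-)^*$. The reverses of the words above give all the columns $(u^-)^*$ and $(u^+)^*$. They also give $\eta$ and the columns $X_0^jg_0^*=g_0^*+\dots+g_j^*$ for $0\le j<s$. Together these form a basis.

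For (iii), choose $u,u'\in T$ with $|u|+|u'|=j-3$, and put $v=1\,u\,1\,\overline{u'}\,1$. This word is clean. A path labelled $v$ from $g_0$ to $g_s$ is determined by its unique cross edge. Hence $H(v)$ is a linear form in the weights, in which the weight of $u^+\xrightarrow{1}u'^-$ has coefficient 1. ∎

From now on, we fix weights satisfying these three conditions.

## 6. The differential of the traces at $X$

**Proposition 6.1.** — *Let $L\ge2m+s+2$. Suppose that $Y\in V$ is annihilated by the differentials at $X$ of all the $t_w$ with $|w|\in\{L-1,L\}$. Then there is a matrix $A$ such that $Y_i=[A,X_i]$ for all $i$.*

*Proof.* We may add to $Y$ any tuple $([A,X_i])_i$. Since $1-N$ is invertible, the map $A\mapsto[A,X_0]$ is bijective on $eM_n(1-e)$ and on $(1-e)M_ne$. We may therefore assume that
$$Y_0=\theta e+Z,\qquad\theta\in k,\quad eZ=Ze=0.$$
Put $X^\varepsilon=X+\varepsilon Y$, where $\varepsilon^2=0$. For $j\ge s$, (5.1) gives
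$$(X_0^\varepsilon)^j=e+\varepsilon\Bigl(j\theta e+\sum_{a+b=j-1}N^bZN^a\Bigr).$$
Taking traces for $j=L-1$ and $j=L$, we find $(L-1)\theta=L\theta=0$. So $\theta=0$, and
$$g_0X_0^\varepsilon=g_0,\qquad X_0^\varepsilon\eta=\eta.\tag{6.1}$$

Write $g_0X_v^\varepsilon\eta=H(v)+\varepsilon H'(v)$. Whenever $j\ge s$ and $j+|v|\in\{L-1,L\}$, the hypothesis for the word $0^jv$ reads
$$H'(v)+\sum_{a+b=j-1}\operatorname{tr}(ZN^aX_vN^b)=0.\tag{6.2}$$

**Lemma 6.2.** — *We have $H'(v)=0$ in each of the following cases:*

(a) *$|v|\le L-2s$;*

(b) *$|v|\le2m+1$ and $v$ does not contain $0^s$.*

*Proof.* In case (a), take $j=L-|v|\ge2s$ in (6.2). In each term, $a$ or $b$ is at least $s$, so the sum vanishes.

In case (b), (6.1) allows us to delete the zeros at both ends of $v$. Since $H'(\varnothing)=0$, we may assume that $v$ is clean. Put
$$c_j=\sum_{a+b=j-1}\operatorname{tr}(ZN^ag_0^*g_sN^b).$$
These scalars do not depend on $v$, and $c_j=0$ for $j\ge2s$.

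Take $j=L-|v|$ or $j=L-1-|v|$. In both cases $j\ge s$. Moreover, if $a+b=j-1$, then
$$a+|v|+b\ge L-2\ge2h+s+2.$$
Lemma 5.1 (ii) and (6.2) give
$$H'(v)+c_{L-|v|}H(v)=0,\qquad H'(v)+c_{L-1-|v|}H(v)=0.\tag{6.3}$$

Since $2h+3\le 2m+1$, we may apply (6.3) to the words of Proposition 5.2 (iii). We obtain $c_{L-i}=c_{L-i-1}$ for $3\le i\le2h+3$. By (4.1) we have $L-3\ge2s$, so $c_{L-3}=0$. Hence $c_{L-i}=0$ for all these $i$.

By Lemma 5.1 (i), the product $c_{L-|v|}H(v)$ now vanishes for every clean word $v$ of length $\le 2m+1$. The first equation of (6.3) gives $H'(v)=0$. ∎

*End of the proof of Proposition 6.1.* Let $p$ and $q$ be admissible, and let $v$ be $p\bar q$ or $p\,i\,\bar q$, where $i$ is a letter. Then $|v|\le2m+1$. If $v$ does not contain $0^s$, case (b) of the lemma applies. If it does, the run of zeros lies at the junction, so $\zeta(p)+\zeta(q)+1\ge s$. Admissibility then gives
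$$|v|\le2m+1-\zeta(p)-\zeta(q)\le2m+2-s\le L-2s,$$
and case (a) applies. In both cases $H'(v)=0$.

By Proposition 5.2, there are admissible words $p_1,\dots,p_n$ and $q_1,\dots,q_n$ such that the matrix $R$ with rows $g_0X_{p_a}$ and the matrix $C$ with columns $X_{\bar q_b}\eta$ are invertible. Define $R^\varepsilon$ and $C^\varepsilon$ in the same way from $X^\varepsilon$. We have just proved that
$$R^\varepsilon C^\varepsilon=RC,\qquad R^\varepsilon X_i^\varepsilon C^\varepsilon=RX_iC.$$
Write $R^{-1}R^\varepsilon=1-\varepsilon A$. The first identity gives $C^\varepsilon=(1+\varepsilon A)C$. The second then gives $X_i^\varepsilon=(1+\varepsilon A)X_i(1-\varepsilon A)$, that is, $Y_i=[A,X_i]$. ∎

## 7. End of the proof

We return to arbitrary $n,d\ge2$, and we write $\lambda=\lambda(n,d)$ and $\nu=\log_dn$.

### 7.1. The integer $\lambda$

**Lemma 7.1.** — *We have*
$$\lambda\ge2\nu+\log_d\lambda-3.\tag{7.1}$$
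*If $n\ge d$, then $-4\le\lambda-2\nu-\log_d\nu\le6$.*

*Proof.* A nontrivial rotation fixes at most $d^{j/2}$ words of length $j$, and $j-1\le d^{j/2}$. By Burnside's formula, the number of cyclic words of length $j$ lies between $d^j/j$ and $2d^j/j$. Since $\lambda/(\lambda-i)\le i+1$ for $0\le i<\lambda$, we get
$$n^2\le\delta\le\sum_{j=1}^{\lambda}\frac{2d^j}{j}\le\frac{2d^\lambda}{\lambda}\sum_{i\ge0}(i+1)2^{-i}=\frac{8d^\lambda}{\lambda}.$$
This gives (7.1).

Suppose that $\nu\ge1$. Then $\lambda\ge\max(1,2\nu-3)\ge\nu/2$, and (7.1) gives the lower estimate. For $L=\lceil2\nu+\log_d\nu\rceil+5$ we have $L\le9\nu$, so $d^L/L\ge d^5n^2/9\ge\delta$. Hence $\lambda\le L$. ∎

### 7.2. Proof of Theorem 1.1

The inequality $\mu(n,d)\ge\lambda$ follows by comparing transcendence degrees. Let $L\ge\lambda+25$.

Suppose first that $n>d^{10}$. In the notation of Section 4, we have $\ell<\nu+2\le2\nu-3\le\lambda$ and $s\le\log_d\ell+4$. By (7.1),
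$$2m+s+4=2\ell+s+14\le2\nu+\log_d\lambda+22\le\lambda+25\le L.$$
Proposition 6.1 thus applies with $L-2$ in place of $L$. Corollary 3.3 gives $K_{[L-3,L]}=K$.

Suppose now that $n\le d^{10}$, and put $q=\lceil\nu\rceil\le10$. We use the theorem of Klep and Špenko [9]: *over an infinite field, if $d^{2q}\ge n^2$, then the words of length $2q$ in a general $d$-tuple of $n\times n$ matrices span the matrix algebra.* Since a general $X_0$ is invertible, the same holds for every length $\ge2q$.

By (7.1), $\lambda>2q-5$, so $L\ge4q+1$. Write $L-1=a+b$ with $a,b\ge2q$. Choose words $u_\alpha$ of length $a$ and words $v_\beta$ of length $b$ whose values on the generic tuple form two bases of $M_n(k(V))$.

Put $F=K_{[L-1,L]}$. The matrix $(t_{u_\alpha v_\beta})$ is invertible and has entries in $F$. Pairing with the $X_{v_\beta}$ shows that every $X_w$ with $|w|\in\{a,a+1\}$ lies in the $F$-span of the $X_{u_\alpha}$. This span is therefore stable under right multiplication by the $X_i$, and it contains every $X_w$ with $|w|\ge a$.

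Multiplying by words of length $b$ and taking traces, we see that $F$ contains all the $t_w$ with $|w|\ge L-1$. So $F$ is stable under $D_2$ and $D_3$, and $F=K$ by Proposition 3.1. ∎

### 7.3. Proof of the corollaries

*Proof of Corollary 1.2.* The traces of the words of length $\le\lambda+25$ define a morphism $\varphi$ from the affine quotient $Q=V/\!/GL_n$ to an affine space. By the theorem, $\varphi$ is birational onto its image, hence injective on a nonempty open set $Q_0$.

The closure of $\varphi(Q\setminus Q_0)$ has dimension $<\delta$. So the fibre of $\varphi$ through a general point of $Q$ consists of that point alone. A general tuple is irreducible, and the fibre of $V\to Q$ through an irreducible tuple is a single orbit [1]. ∎

*Proof of Corollary 1.3.* The pairs $(A,A^*)$ make up a real form of $M_n(\mathbb C)^2$. So they lie in the open set $U$ of Corollary 1.2 for $A$ outside a proper real algebraic subset. For such an $A$, if $B$ has the same traces, there is an invertible $P$ with $B=PAP^{-1}$ and $B^*=PA^*P^{-1}$. Then $P^*P$ commutes with $A$, and the unitary matrix $P(P^*P)^{-1/2}$ conjugates $A$ to $B$.

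Conversely, the traces of the nonempty words of length $<\lambda(n,2)$ span a complex vector space of dimension $\le n^2$, stable under complex conjugation. They therefore amount to at most $n^2$ real polynomials in $A$. The common level set through almost every $A$ has real dimension $\ge n^2$, whereas a unitary similarity class has dimension $\le n^2-1$. ∎
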